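\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KKK}{\mathcal K}
\newcommand{\tH}{\widetilde H}
\newcommand{\CP}{\mathbb{C}P^\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{CW type of function spaces with nilpotent or finite-dimensional targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected CW complex and $Y$ a nilpotent complex with finitely many
nontrivial homotopy groups. We show that the function space $Y^X$ has CW homotopy type
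if and only if every $K(\pi_k(Y),k)^X$ has, and we express this in terms of the homology
of $X$. Smrekar had obtained necessary conditions and slightly stronger sufficient ones
for simply connected $X$ and $Y$ with $\pi_*(Y)$ finitely generated. Our result closes
that gap and removes those assumptions.

For finite-dimensional $Y$, CW type of $Y^X$ forces the total mod $p$ homology of $X$ to
be finite at every prime where the universal cover of $Y$ is not acyclic. This proves
Smrekar's conjecture, under a nontriviality hypothesis, that the weakly contractible
function spaces of Miller's theorem are not contractible. For a simply connected finite
$Y$ that is not rationally trivial we determine the complexes $X$ for which some iterated
loop space of the pointed function space has CW type.

Finally, we show that CW type of the limit of a sequence of fibrations is not determined
by the looped sequence.
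\end{abstract}

\maketitle

\section*{Introduction}

Let $Y^X$ be the space of maps between CW complexes $X$ and $Y$, with the compact open
topology. Milnor \cite{milnor} showed that $Y^X$ has CW homotopy type when $X$ is finite.
Kahn \cite{kahn} showed that a finite $n$-skeleton is enough when $\pi_k(Y)=0$ for $k>n$.

Smrekar \cite{S} studied necessary conditions by regarding $Y^X$ as the limit of the
spaces $Y^K$, where $K$ runs over the finite subcomplexes of $X$. He settled the case
$Y=K(G,n)$; see \cite[Theorems 4.1.1 and 4.3.1]{S} and \cite{Shha}. His final theorem
\cite[Theorem 5.0.1]{S} concerns simply connected $X$ and $Y$, where $Y$ has finitely many
nontrivial homotopy groups, all finitely generated. It gives sufficient conditions on
$H_*(X)$, together with weaker necessary ones. The sufficient conditions are shown to be
necessary if $X$ is an H-cogroup, if a certain connected cover of $Y$ is an H-group, or if
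one of the two top degrees of $\pi_*(Y)$ carries an infinite group.

For finite complexes $Y$, he related the case $X=S^m[1/p]$ to H-space exponents
(\cite[\S3.3]{S}, \cite{Sexp}). He also conjectured \cite[\S2.4]{S} that the spaces of
pointed maps $B\Gamma\to Y$, for $\Gamma$ locally finite and $Y$ finite-dimensional, do not
have CW type. These spaces are weakly contractible by Miller's theorem \cite{miller}.
Smrekar returned to the subject in \cite{Stow}. We were unable to consult that paper, so
our comparisons are with \cite{S,Sexp,Shha}.

\section*{Overview of results}

In \S\ref{limits} we give one necessary and one sufficient condition for CW type. In
\S\ref{algebra} we translate the resulting cohomological condition into group theory.

The main result is Theorem \ref{main} in \S\ref{postnikov}. It gives necessary and
sufficient conditions for $Y^X$ to have CW type, for every connected $X$ and every
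nilpotent $Y$ with finitely many nontrivial homotopy groups. The homotopy groups may be of
any size, and the $k$-invariants play no role. In particular the sufficient conditions of
\cite[Theorem 5.0.1]{S} are always necessary (Corollary \ref{finitetype}). The closest
result we know for weak homotopy types is Bousfield's determination of the nullifications
of nilpotent Postnikov spaces \cite{bous2}.

In \S\ref{finite} we pass to finite-dimensional targets, which typically have infinitely
many nontrivial homotopy groups. Theorem \ref{modp} bounds the mod $p$ homology of $X$, and
Corollary \ref{millerspaces} deduces the conjecture above. The corollary includes a
nontriviality hypothesis, which is exact for finite groups and simply connected targets.
Theorem \ref{eventual} gives a necessary and sufficient condition, up to looping, for
simply connected finite targets that are not rationally trivial. It extends the criterion
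of \cite{Sexp} from $S^m[1/p]$ to all connected domains. One consequence is that a nilpotent
complex $X$ is finitely dominated if and only if the single space $(S^2\vee S^2)^X$ has CW
type. The corresponding test in \cite[Theorem 4.5.3]{S} uses all simply connected targets
of finite type. We do not decide which rationally elliptic complexes have the exponents
that appear in Theorem \ref{eventual}; that question belongs to the Moore conjecture.

In \S\ref{sharp} we show that neither hypothesis on $Y$ in Theorem \ref{main} can be
dropped. We also show that the necessary condition of \cite[Theorem 1.2.6]{S} for CW type
of an inverse limit is not sufficient, and we answer the question raised in
\cite[\S1.5]{S} in the negative.

\section*{Conventions and basic tools}

The complexes $X$ and $Y$ are connected unless stated otherwise, and base points are
nondegenerate. We write $Y^X_*$ for the space of pointed maps, and $[\ ,\ ]$ and
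$[\ ,\ ]_*$ for free and pointed homotopy classes. Fibrations are Hurewicz fibrations.
The integers mod $p$ are denoted $\ZZ_p$ and the quasicyclic group $\ZZ_{p^\infty}$. For an
abelian group $A$, the kernel of multiplication by $m$ is $A[m]$. We call $A$
\emph{bounded} if $A=A[m]$ for some $m\ge1$.

Let $\KKK$ be the directed set of finite subcomplexes of $X$ containing the base point. For
$K\in\KKK$ put $F_K=Y_*^{X/K}$. This is the fibre over the constant map of the restriction
fibrations $Y^X\to Y^K$ and $Y_*^X\to Y_*^K$.

We use the following three results.
\begin{itemize}
\item \emph{Milnor's theorem} \cite{milnor}. If $K$ is finite and $Y$ has CW type, then
$Y^K$ and $Y^K_*$ have CW type. A space dominated by one of CW type has CW type.
\item \emph{Stasheff's theorem} \cite{stasheff,schon}. The total space of a fibration over a
base of CW type has CW type if and only if all fibres have. In particular $Y^X$ has CW type
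if and only if $Y^X_*$ has.
\item \emph{Allaud's theorem} \cite{allaud}. Call $Z$ a Dold space if it has a numerable open
cover by sets that contract within $Z$. Spaces of CW type are Dold spaces \cite{dold}. A
path-connected Dold space whose loop space has CW type has CW type.
\end{itemize}

An inverse system of pointed sets is \emph{pro-trivial} if for each index there is a larger
one for which the bonding map is trivial. A family of systems is \emph{uniformly}
pro-trivial if the larger index can be chosen for the whole family at once. In a system of
three-term exact sequences, (uniform) pro-triviality passes from the outer terms to the
middle one.

\section{Function spaces as inverse limits}\label{limits}

The first lemma is a case of the obstruction developed in \cite[\S1.1]{S}.

\begin{lem}\label{necessary}
Suppose that the path component $C$ of the constant maps in $Y^X$ is open and has CW type.
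Then for each $K\in\KKK$ there is $L\supset K$ in $\KKK$ such that the inclusion
$F_L\to F_K$ is nullhomotopic.
\end{lem}

\begin{proof}
The fibre $C\cap F_K$ of $C\to Y^K$ has CW type and is open in $F_K$. Hence the constant map
has a neighbourhood in $F_K$ that contracts in $F_K$. We may assume that this neighbourhood
is defined by conditions on finitely many compact sets. It then contains $F_L$ as soon as
$L$ contains $K$ and those sets.
\end{proof}

For a topological space $T$, let $Y(T)$ be the realization of the simplicial set whose
$n$-simplices are the maps $T\times\Delta^n\to Y$. This simplicial set is a Kan complex,
since horns are retracts of simplices. At the constant map we have
$\pi_s(Y(T))=[T,\Omega^sY]$.

Suppose that $X$ is a simplicial complex, with ordered vertices. A map $T\to Y^X$ is the
same as a compatible family of maps $T\times\sigma\to Y$, one for each closed simplex
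$\sigma$, because every compact subset of $X$ lies in finitely many simplices. The same
holds for $X\times I$. We obtain bijections
\begin{equation}\label{adjoint}
[T,F_K]\cong[X/K,Y(T)]_*,
\end{equation}
natural in $K$. Every CW complex is homotopy equivalent to a simplicial complex of the same
dimension, so the assumption on $X$ will be harmless.

\begin{lem}\label{sufficient}
Let $X$ be a connected simplicial complex and let $Y$ be the loop space of a space of CW
type. Assume that, for some $d$, either $\dim X\le d$ or $\pi_s(Y)=0$ for $s>d$. Assume
also that the systems
\[ \{H^s(X,K;[T,\Omega^sY])\}_{K\in\KKK},\qquad 1\le s\le d, \]
are pro-trivial, uniformly over all spaces $T$. Then $Z=Y^X_*$ has CW type.
\end{lem}

\begin{proof}
Choose $L=L_0\supset L_1\supset\dots\supset L_d=\{*\}$ in $\KKK$ so that the $s$-th system
has trivial bond from $L_{s-1}$ to $L_s$ for all $T$. Let $W_s$ be the $s$-connected cover
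of the base point component of $Y(T)$. The obstruction to lifting a map
$X/L_{s-1}\to W_{s-1}$ to $W_s$ lies in $H^s(X,L_{s-1};[T,\Omega^sY])$, and it vanishes on
$X/L_s$. So for every pointed map $X/L\to Y(T)$, the composite $X\to Y(T)$ lifts to $W_d$,
and it is therefore nullhomotopic. Taking $T=F_L$ in \eqref{adjoint} shows that $F_L\to Z$
is nullhomotopic.

We finish as in \cite[Proposition 1.1.1]{S}. Let $C$ be the component of the constant map in
$Y^L_*$, and let $Z_0$ be its preimage in $Z$, an open set. The fibre $F_L$ of $Z_0\to C$
contracts in $Z_0$, so $Z_0$ is path-connected and $\Omega C\simeq F_L\times\Omega Z_0$.
Thus $\Omega Z_0$ has CW type. If $U\subset C$ contracts in $C$, then its preimage deforms
into $F_L$ and so contracts in $Z_0$. Hence $Z_0$ is a Dold space, and it has CW type by
Allaud's theorem. Finally $Z$ is a loop space. Its translations are homotopy equivalences,
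so every path component is open and homotopy equivalent to $Z_0$.
\end{proof}

\section{Relative finiteness of abelian groups}\label{algebra}

\begin{defn}
Consider pairs $(m,\Lambda)$, where $m\ge1$ is an integer and $\Lambda$ is either the zero
ring or a subring of $\QQ$ containing $1/m$. Let $G$ and $A$ be abelian groups.
\begin{itemize}
\item $G$ is an \emph{$(m,\Lambda)$-group} if $G=G'\oplus G''$ with $mG'=0$ and $G''$ a
$\Lambda$-module.
\item $A$ is \emph{$(m,\Lambda)$-finite} if $A/mA$ and $A[m]$ are finite and
$A\otimes\Lambda$ is a finitely generated $\Lambda$-module.
\item $A$ is \emph{finite with respect to $G$} if there is a pair $(m,\Lambda)$ such that
$G$ is an $(m,\Lambda)$-group and $A$ is $(m,\Lambda)$-finite.
\end{itemize}
The complex $X$ is \emph{$(G,n)$-small} if $\{H^i(X,K;G)\}_{K\in\KKK}$ is pro-trivial for
all $i\le n$.
\end{defn}

In an $(m,\Lambda)$-group we have $G'=G[m]$ and $G''=mG$, so every endomorphism respects the
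splitting. Throughout this section, $B$ with or without decorations denotes a finitely
generated subgroup.

\begin{prop}\label{criterion}
The complex $X$ is $(G,n)$-small if and only if $H_1(X)\oplus\dots\oplus H_{n-1}(X)$ is
finite with respect to $G$ and $\Hom(H_n(X)/B,G)=0$ for some $B$.
\end{prop}

In view of Theorem \ref{main}, this is a compact form of the conditions found in
\cite[Theorem 4.3.1]{S}. We prove it directly because we need sufficiency in the following
uniform form.

\begin{lem}\label{uniform}
Let $H_i(X)$ be $(m,\Lambda)$-finite for $1\le i<n$, and fix $B_n\subset H_n(X)$. For $i<n$
the systems $\{H^i(X,K;V)\}_K$ are pro-trivial, uniformly over all $(m,\Lambda)$-groups $V$.
For $i=n$ the same holds uniformly over those $V$ that also satisfy
$\Hom(H_n(X)/B_n,V)=0$.
\end{lem}

\begin{proof}
Let $i\ge1$ and let $B_i(K)$ be the image of $H_i(K)\to H_i(X)$. The cokernel of the
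injection $H_i(X)/B_i(K)\to H_i(X,K)$ is the kernel of $H_{i-1}(K)\to H_{i-1}(X)$. That
kernel is finitely generated, so it dies in a larger finite subcomplex. Thus
$\{H_i(X,K)\}_K$ and $\{H_i(X)/B\}_B$ are isomorphic as ind-groups. By the universal
coefficient theorem, $\{H^i(X,K;V)\}$ is (uniformly) pro-trivial if and only if both
\begin{equation}\label{uct}
\{\Hom(H_i(X)/B,V)\}_B\quad\text{and}\quad\{\Ext(H_{i-1}(X)/B,V)\}_B
\end{equation}
are, the second being omitted for $i=1$.

It remains to show that $\{\Hom(A/B,V)\}$ and $\{\Ext(A/B,V)\}$ are uniformly pro-trivial
when $A$ is $(m,\Lambda)$-finite. If $V$ is a $\Lambda$-module, both groups vanish once
$(A/B)\otimes\Lambda=0$. If $V$ is a $\ZZ_p$-vector space with $p\mid m$, they are naturally
$\Hom((A/B)\otimes\ZZ_p,V)$ and $\Hom((A/B)[p],V)$. The groups $(A/B)\otimes\ZZ_p$ and
$(A/B)[p]$ are finite and have direct limit zero, so each of them dies at a later stage.
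Finally, a group killed by $m$ has a filtration by such vector spaces whose length depends
only on $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Sufficiency follows from the lemma. Suppose that $X$ is $(G,n)$-small, and put
$A=\bigoplus_{1\le i<n}H_i(X)$. The first system in \eqref{uct} has injective bonds, so it
is eventually zero. This gives the condition on $H_n(X)$, and also a $B_0$ with
$\Hom(A/B_0,G)=0$. Moreover $\{\Ext(A/B,G)\}$ is pro-trivial. Hence each $\Ext(A/B,G)$
embeds in some $\Ext(B'/B,G)$, and so is bounded.

Call a prime $p$ \emph{active} if multiplication by $p$ on $G$ is not bijective. In that
case the complex $G\xrightarrow{p}G$ has a shift of $\ZZ_p$ as a direct summand in the
derived category. So if $\Hom(-,G)$ and $\Ext(-,G)$ both vanish on a group, or are both
pro-trivial on a direct system, the same is true with $\ZZ_p$ in place of $G$. Therefore
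some $A/B$ is $p$-divisible, and $(A/B)[p]$ is contained in some $B'/B$. It follows that
$A/pA$ and $A[p]$ are finite for every active $p$. If $G$ is bounded, we take its exponent
for $m$, put $\Lambda=0$, and are done.

Assume that $G$ is unbounded. If $B/B_0\cong\ZZ$ for some $B\supset B_0$, then
$G=\Hom(B/B_0,G)$ embeds in the bounded group $\Ext(A/B,G)$, which is impossible. So
$T=A/B_0$ is a torsion group. Let $T_p$ be its primary components, and let $q\geq 1$ kill
$\Ext(T,G)=\prod_p\Ext(T_p,G)$. For active $p\nmid q$ we have
$\Hom(T_p,G)=\Ext(T_p,G)=0$. Hence $\Ext(T_p,\ZZ_p)=0$, so $T_p=0$. For active $p\mid q$ the
group $T_p[p]$ is finite, so $T_p$ is either finite or has a summand $\ZZ_{p^\infty}$. Let
$P$ be the finite set of active primes for which $T_p$ is infinite.

For $p\in P$ we have $\Hom(\ZZ_{p^\infty},G)=0$, and $\Ext(\ZZ_{p^\infty},G)$ is a bounded
$p$-group. The exact sequence
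\[ 0\to\Hom(\ZZ[1/p],G)\to G\to\Ext(\ZZ_{p^\infty},G) \]
exhibits a uniquely $p$-divisible subgroup of $G$ whose quotient is a bounded $p$-group.
Such an extension splits. Doing this for each $p\in P$ in turn gives $G=G'\oplus G''$, where
$G'$ is a bounded $P$-torsion group and the primes of $P$ act bijectively on $G''$. Let $m$
be the exponent of $G'$. Let $\Lambda\subset\QQ$ be obtained by inverting the primes of $P$
and the inactive primes. Then $G$ is an $(m,\Lambda)$-group. Since $T\otimes\Lambda$ is
finite, $A$ is $(m,\Lambda)$-finite.
\end{proof}

\section{Spaces of maps into nilpotent Postnikov sections}\label{postnikov}

\begin{thm}\label{main}
Let $X$ be a connected CW complex and let $Y$ be a nilpotent CW complex with finitely many
nontrivial homotopy groups. Let $G_1$ be the centre of $\pi_1(Y)$, and let $G_k=\pi_k(Y)$
for $k\ge2$. The following are equivalent.
\begin{enumerate}
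\item $Y^X$ has CW type.
\item The path component of the constant maps in $Y^X$ is open and has CW type.
\item $K(\pi_k(Y),k)^X$ has CW type for every $k\ge1$.
\item For every $k\ge1$, the group $H_1(X)\oplus\dots\oplus H_{k-1}(X)$ is finite with
respect to $G_k$, and $\Hom(H_k(X)/B,G_k)=0$ for some finitely generated subgroup $B$.
\end{enumerate}
\end{thm}

\begin{cor}\label{finitetype}
Assume in addition that the homotopy groups of $Y$ are finitely generated. Let $r$ be the
largest degree in which $\pi_*(Y)$ is infinite, and $r_p$ the largest degree in which it has
an element of order $p$. Then $Y^X$ has CW type if and only if
\begin{enumerate}
\item $H_i(X)$ is finitely generated for $i<r$, and $\Hom(H_r(X),\ZZ)$ is finitely
generated, and
\item $H_i(X;\ZZ_p)$ is finite for every prime $p$ and all $i\le r_p$.
\end{enumerate}
A condition is void if the degree it refers to does not exist.
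\end{cor}

These are conditions (1*) and (2) of \cite[Theorem 5.0.1]{S}, in different words.

\begin{proof}[Proof of the corollary]
A finitely generated nilpotent group is infinite, or has an element of order $p$, if and
only if the same holds for its centre. By Proposition \ref{criterion}, condition (iv) says
that $X$ is $(G_k,k)$-small for all $k$, and this may be tested on cyclic summands.

The complex $X$ is $(\ZZ,k)$-small if and only if $H_i(X)$ is finitely generated for $i<k$
and some $\Hom(H_k(X)/B,\ZZ)$ vanishes. The latter groups form a directed family of pure
subgroups of $\Hom(H_k(X),\ZZ)$ with zero intersection and finitely generated quotients.
So one of them vanishes if and only if $\Hom(H_k(X),\ZZ)$ is finitely generated.

Similarly, $X$ is $(\ZZ_{p^a},k)$-small if and only if $H_i(X)\otimes\ZZ_p$ is finite for
$i\le k$ and $H_i(X)[p]$ is finite for $i<k$. This says that $H_i(X;\ZZ_p)$ is finite for
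$i\le k$.
\end{proof}

We need a standard fact about power maps.

\begin{lem}\label{power}
Let $\Phi$ be a connected homotopy associative H-space, let $mV=0$, and let $i\ge1$. For some
power $q$ of $m$, the $q$-th power map $[q]\colon\Phi\to\Phi$ induces zero on $H^i(\Phi;V)$.
\end{lem}

\begin{proof}
On $H_*(\Phi;\ZZ_p)$ the map $[q]$ induces the $q$-th convolution power of the identity.
Write the identity as $e+\iota$, where $e$ is the convolution unit and $\iota$ vanishes in
degree $0$. If $q$ is a power of $p$, then $(e+\iota)^q=e+\iota^q$, and $\iota^q$ vanishes in
degrees below $q$. This proves the lemma for $\ZZ_p$-vector spaces $V$. In general, filter
$V$ by vector spaces and compose the resulting power maps.
\end{proof}

The rest of this section is the proof of Theorem \ref{main}. Filter each $\pi_k=\pi_k(Y)$ by
the upper central series $0=M_0\subset M_1\subset\cdots$ for the action of $\pi_1$. Thus
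$M_{s+1}/M_s$ is the group of fixed elements of $\pi_k/M_s$, and the series reaches $\pi_k$
after finitely many steps. We call the quotients the \emph{layers} of $\pi_k$. The Postnikov
tower of $Y$ refines to a finite tower of principal fibrations with fibres $K(V,k)$, where
$V$ runs over the layers of $\pi_k$ \cite[Chapter II]{hmr}. Two observations will be used.
\begin{itemize}
\item[(a)] Every layer of $\pi_k$ embeds in a product of copies of $G_k$. Indeed, the map
$x\mapsto((g\cdot x)x^{-1})_{g\in\pi_1}$ embeds each layer after the first in a product of
copies of the preceding one.
\item[(b)] If $k\ge2$ and $\pi_k$ is an $(m,\Lambda)$-group, so are its layers. Indeed,
$\pi_1$ preserves the two summands and acts $\Lambda$-linearly on the second.
\end{itemize}

\begin{step}
Condition \textup{(iv)} implies \textup{(i)}.
\end{step}

\begin{proof}
First let $Y=\Omega K(G,n+1)$ with $G$ abelian, and take $X$ simplicial. Choose
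$(m,\Lambda)$ and $B$ as in (iv). For every space $T$ and $s\le n$, the group
$[T,\Omega^sY]=[T,K(G,n-s)]$ is an $(m,\Lambda)$-group. This is because multiplication by
$m$ is nullhomotopic on $K(G',n-s)$, while multiplication by a prime that is invertible in
$\Lambda$ is a homotopy equivalence of $K(G'',n-s)$. For $s=n$ the group consists of the
locally constant functions $T\to G$, so it receives no nonzero homomorphism from
$H_n(X)/B$. By Lemmas \ref{uniform} and \ref{sufficient}, $Y^X_*$ has CW type.

In general, (a) and (b) show that (iv) holds for $K(V,k)$ whenever $V$ is a layer of
$\pi_k$. If $W\to W'$ is a principal fibration with fibre $K(V,k)$, then
$W_*^X\to (W')_*^X$ is a fibration whose fibres are empty or homotopy equivalent to
$K(V,k)^X_*$. Now apply Stasheff's theorem along the refined tower, as in
\cite[\S2.6]{S}.
\end{proof}

For $j\ge1$ let $P_jY$ be the $j$-th Postnikov section. Let $Y_j$ be the homotopy pullback of
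\[ Y\to P_jY\leftarrow K(G_j,j). \]
So $Y_j$ is the $(j-1)$-connected cover for $j\ge2$, and $Y_1$ is the covering space that
corresponds to the centre. The next step shows that the $k$-invariants cannot cancel
cohomology classes of $X$.

\begin{step}\label{lifting}
Suppose that $X$ is $(\pi_k,k)$-small for all $k>j$. Then for each $K\in\KKK$ there is
$L\supset K$ such that, for every pointed map $X/L\to K(G_j,j)$, the composite
$X/K\to K(G_j,j)$ lifts to $Y_j$.
\end{step}

\begin{proof}
Put $G=G_j$ and $\Pi=\bigoplus_{k>j}\pi_k$. Then $X$ is $(\Pi,j+1)$-small. By Proposition
\ref{criterion} there is a pair $(m,\Lambda)$ such that $\Pi$ is an $(m,\Lambda)$-group and
$H_i(X)$ is $(m,\Lambda)$-finite for $1\le i\le j$. Also $\Hom(H_{j+1}(X)/B,\Pi)=0$ for some
$B$. We may take $m$ to be the exponent of $\Pi'$. Then $\Pi$ contains $\ZZ_p$ for each
prime $p\mid m$, so $H_{j+1}(X)/B$ is $m$-divisible. Lemma \ref{uniform} now gives:
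\begin{itemize}
\item[($*$)] $X$ is $(G\otimes\Lambda,j)$-small, and $X$ is $(V,j+1)$-small for every group
$V$ killed by a power of $m$.
\end{itemize}

Let $E$ be the fibre of the map of Eilenberg--MacLane spectra
$\Sigma^jHG\to\Sigma^jH(G\otimes\Lambda)$. Let $\Phi$ be the base point component of its
zeroth space, and let $\varphi\colon\Phi\to K(G,j)$ be the natural map. The space $\Phi$ is
simple and $\pi_*(\Phi)\otimes\Lambda=0$. Hence $\tH^*(\Phi;V'')=0$ for every
$\Lambda$-module $V''$.

We claim that $\varphi\circ[q]$ lifts to $Y_j$ for some power $q$ of $m$. The map
$Y_j\to K(G,j)$ is a finite tower of principal fibrations with fibres $K(V,k)$, where $k>j$.
By (b), each $V=V'\oplus V''$ is an $(m,\Lambda)$-group. The obstruction to lifting a map
from $\Phi$ through one stage lies in $H^{k+1}(\Phi;V)=H^{k+1}(\Phi;V')$. By Lemma
\ref{power} it vanishes after precomposition with a suitable power map. The claim follows
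by induction on the stages.

Since $X/K$ is connected, $[X/K,\Phi]_*=E^0(X,K)$. Consider the exact sequences
\begin{gather*}
E^0(X,K)\xrightarrow{\ \varphi\ }H^j(X,K;G)\to H^j(X,K;G\otimes\Lambda),\\
E^0(X,K)\xrightarrow{\ q\ }E^0(X,K)\to(E/q)^0(X,K).
\end{gather*}
The spectrum $E/q$ has its homotopy groups in degrees $j-1$, $j$ and $j+1$, and they are
killed by $q^2$. By ($*$), both right-hand systems are pro-trivial. So for large $L$, the
restriction to $X/K$ of any class in $H^j(X,L;G)$ has the form $\varphi\circ[q]\circ y$ for
some $y\colon X/K\to\Phi$. This map lifts to $Y_j$.
\end{proof}

\begin{step}
Condition \textup{(ii)} implies \textup{(iv)}.
\end{step}

\begin{proof}
By Lemma \ref{necessary},
\begin{itemize}
\item[($**$)] the system $\{[\Sigma^t(X/K),Y]_*\}_K$ is pro-trivial for every $t\ge0$.
\end{itemize}
We show that ($**$) forces $X$ to be $(G_k,k)$-small for all $k$. We use induction on the top
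degree of $\pi_*(Y)$, the case of contractible $Y$ being trivial. The base point component
of $\Omega Y$ is simple and satisfies ($**$). Hence
\begin{equation}\label{looped}
X\text{ is $(\pi_k,k-1)$-small for all }k\ge2.
\end{equation}

It remains to prove that $\{H^j(X,K;G_j)\}$ is pro-trivial for each $j\geq1$. We do this by
descending induction on $j$, so Step \ref{lifting} is available. Let $\Psi$ be the base point
component of the homotopy fibre of $Y_j\to Y$. It is a simple space with
$\pi_{k-1}(\Psi)=\pi_k$ for $2\le k<j$ and no other homotopy groups. By \eqref{looped} and
the Postnikov tower of $\Psi$, the system $\{[X/K,\Psi]_*\}$ is pro-trivial. The exact
sequence
\[ [X/K,\Psi]_*\to[X/K,Y_j]_*\to[X/K,Y]_* \]
and ($**$) show that $\{[X/K,Y_j]_*\}$ is pro-trivial. By Step \ref{lifting}, so is
$\{H^j(X,K;G_j)\}$. Proposition \ref{criterion} now gives (iv).
\end{proof}

Clearly (i) implies (ii), so (i), (ii) and (iv) are equivalent. Applying this equivalence to
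each $K(\pi_k,k)$ shows that (iii) is equivalent to (iv). This proves Theorem \ref{main}.

\section{Spaces of maps into finite-dimensional complexes}\label{finite}

In this section $Y$ is a connected finite-dimensional CW complex. Let $P(Y)$ be the set of
primes $p$ for which its universal cover has nonzero reduced mod $p$ homology.

\begin{thm}\label{modp}
Let $X$ be a connected CW complex.
\begin{enumerate}
\item If $Y^X$ has CW type, then $X$ has a finite subcomplex $L$ such that
$H_*(L;\ZZ_p)\to H_*(X;\ZZ_p)$ is onto for all $p\in P(Y)$.
\item If $Y^X_*$ is contractible, then $\tH_*(X;\ZZ_p)=0$ for all $p\in P(Y)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{millerspaces}
Let $\Gamma$ be a locally finite group with $\tH_*(B\Gamma;\ZZ_p)\ne0$ for some $p\in P(Y)$.
Then neither $Y_*^{B\Gamma}$ nor any of its iterated loop spaces has CW type.

If $\Gamma$ is any finite group and $Y$ is simply connected, then $Y_*^{B\Gamma}$ has CW type
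if and only if no prime in $P(Y)$ divides the order of $\Gamma$.
\end{cor}

A simply connected $Y$ has an \emph{eventual H-space exponent at $p$} if the $p^c$-th power
map of $\Omega^lY_{(p)}$ is nullhomotopic for some $l$ and $c$. For a finite complex $Y$ this
forces $\pi_k(Y)$ to be finite for large $k$. So it never happens when $Y$ is
\emph{hyperbolic}, that is, when infinitely many of its homotopy groups are infinite.

\begin{thm}\label{eventual}
Let $Y$ be a simply connected finite complex with $\tH_*(Y;\QQ)\ne0$, and let $X$ be a
connected CW complex. The following are equivalent.
\begin{enumerate}
\item $\Omega^k(Y^X_*)=Y_*^{\Sigma^kX}$ has CW type for some $k\ge0$.
\item There is a finite set of primes $P$ such that the total homology $H_*(X;\ZZ[1/P])$ is
finitely generated over $\ZZ[1/P]$ and, for each $p\in P$, the total homology $H_*(X;\ZZ_p)$
is finite and $Y$ has an eventual H-space exponent at $p$.
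\end{enumerate}
\end{thm}

\begin{cor}\label{dominated}
Let $Y$ be as in Theorem \ref{eventual} and let $X$ be nilpotent. Assume that $Y$ is
hyperbolic or that each $H_i(X)$ is finitely generated. Then $Y^X$ has CW type if and only if
$X$ is finitely dominated.
\end{cor}

We first list the published results on which the proofs depend.
\begin{itemize}
\item \emph{Miller} \cite{miller}. The space $Y_*^{B\Gamma}$ is weakly contractible for every
locally finite group $\Gamma$.
\item \emph{McGibbon and Neisendorfer} \cite{mn}. If $p\in P(Y)$, then $\pi_k(Y)$ has an
element of order $p$ for infinitely many $k$.
\item \emph{Barratt and Priddy} \cite{bp}. The classifying space of the locally finite group
$\Sigma_\infty$ admits a homology equivalence to the base point component $Q_0S^0$ of $QS^0$.
\item \emph{Hopkins and Smith} \cite{hs}. Let $K(s)$, $0\le s\le\infty$, be the Morava
K-theories at $p$. A map from a finite spectrum to a $p$-local spectrum that is zero in every
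$K(s)_*$ has a null smash power. The \emph{type} of a finite $p$-local spectrum $V$ is the
least $s$ with $K(s)_*V\ne0$. Every finite type occurs, and each nonzero thick subcategory
consists of the spectra of type at least $s$, for some $s$. A spectrum $V$ of type $s\ge1$
has a self-map $\Sigma^eV\to V$, with $e>0$, whose cofibre has type $s+1$.
\end{itemize}

Finite spectra, their maps and their cofibre sequences are represented by finite complexes
after enough suspensions. So statements about $[\Sigma^kA,Y]_*$ for all large $k$ make sense
for a finite spectrum $A$. Call $A$ \emph{negligible} if these groups vanish for all large
$k$. Call a map $f\colon A\to A'$ of finite spectra \emph{invisible} if, for every finite
spectrum $Z$, the map $f\wedge1_Z$ induces zero on $[\Sigma^k(-),Y]_*$ for all large $k$.

The next lemma adapts the use of periodic self-maps in Bousfield \cite{bous1} and McGibbon's
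extension of Miller's theorem to infinite loop spaces \cite{mcgibbon}.

\begin{lem}\label{negligible}
If $p\in P(Y)$, then no nonzero finite $p$-torsion spectrum is negligible.
\end{lem}

\begin{proof}
The negligible finite $p$-torsion spectra form a thick subcategory. If it is nonzero, it
consists of the spectra of type at least $s$, for some $s\ge1$. By the theorem of McGibbon
and Neisendorfer, the mod $p$ Moore spectrum is not negligible. So $s\ge2$.

Take $V$ of type $s-1$ and a map $v\colon\Sigma^eV\to V$ with negligible cofibre. After
suspending, we may assume that $V$ is a double suspension whose identity map is killed by
some $p^a$, and that $v$ induces a weak equivalence $Y^V_*\to\Omega^eY^V_*$. This defines an
$e$-periodic $\Omega$-spectrum $E$ with
\[ \widetilde E^{-t}(Z)=[\Sigma^tZ\wedge V,Y]_*\qquad(t\ge0) \]
for pointed CW complexes $Z$. All these groups are killed by $p^a$. Call $Z$ \emph{acyclic}
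if $\widetilde E^*(Z)=0$.

By Miller's theorem, $B\Sigma_\infty$ and $B\ZZ_{p^\infty}$ are acyclic. Hence $Q_0S^0$ is
acyclic. The map $B\ZZ_{p^\infty}\to\CP$ is a mod $p$ homology equivalence. So $p$ acts
invertibly on the $E$-cohomology of its cofibre, which must therefore vanish. Hence $\CP$ is
acyclic.

A fibration over a connected CW complex with acyclic fibre induces an isomorphism in $E^*$.
Applying this to two path fibrations shows that the $2$-connected cover of $QS^2$ is acyclic,
since its double loop space is $Q_0S^0$. This cover is the fibre of $QS^2\to\CP$, so $QS^2$
is acyclic. But $S^2$ is a stable retract of $QS^2$. Thus $E$ is trivial and $V$ is
negligible, a contradiction.
\end{proof}

\begin{prop}\label{invisible}
If $p\in P(Y)$, then every invisible map $f\colon A\to A'$ is zero in mod $p$ homology.
\end{prop}

\begin{proof}
Suppose not. Let $D$ denote Spanier--Whitehead duality, and let $u$ be the composite
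\[ DA'\wedge A\xrightarrow{1\wedge f}DA'\wedge A'\to S^0. \]
Then $u$ is invisible, and it is nonzero in mod $p$ homology. Let $c\colon S^0\to C$ be the
map to its cofibre. By exactness, $c\wedge1_Z$ induces a surjection on $[\Sigma^k(-),Y]_*$
for large $k$, whatever the finite spectrum $Z$. By composition, the same holds for
$c^{\wedge N}\wedge1_Z$ for every $N$.

For large $s$ the Atiyah--Hirzebruch spectral sequences for $K(s)$ of the finite spectra in
question collapse. So there is $s_0\geq1$ such that $K(s)_*(u)\ne0$ for $s_0\le s\le\infty$.
As $K(s)_*$ is a graded field, $K(s)_*(u)$ is then onto, and $K(s)_*(c)=0$.

Let $V$ have type $s_0$. Then $c\wedge1_V$ is zero in every $K(s)_*$. Hence
$c^{\wedge N}\wedge1_{V^{\wedge N}}$ is null for some $N$. Since this map induces surjections,
$V^{\wedge N}$ is negligible. It is nonzero by the K\"unneth theorem, which contradicts Lemma
\ref{negligible}.
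\end{proof}

\begin{lem}\label{zero}
Suppose that $Y^X$ has CW type and that $F_L\to F_K$ is nullhomotopic, where $K\subset L$ are
in $\KKK$. Then $H_*(X,K;\ZZ_p)\to H_*(X,L;\ZZ_p)$ is zero for all $p\in P(Y)$.
\end{lem}

\begin{proof}
Let $M\supset L$ be finite. By Lemma \ref{necessary}, choose a finite $M'\supset M$ with
$F_{M'}\to F_M$ nullhomotopic. We show that the natural map $M/K\to M'/L$ is invisible. The
lemma then follows from Proposition \ref{invisible}, because every class in
$H_*(X,K;\ZZ_p)$ comes from some $H_*(M,K;\ZZ_p)$.

Compare the fibrations
\[ F_{M'}\to F_L\to Y_*^{M'/L}\quad\text{and}\quad F_M\to F_L\to Y_*^{M/L}. \]
Let $Z$ be a finite complex, let $k\ge1$, and let $g\in[\Sigma^kZ,Y_*^{M'/L}]_*$. The
boundary of $g$ lies in $[\Sigma^{k-1}Z,F_{M'}]_*$, and it becomes trivial in $F_M$. So the
restriction of $g$ to $M/L$ lifts to $[\Sigma^kZ,F_L]_*$. This lift becomes trivial in $F_K$.
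Hence the restriction of $g$ to $M/K$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modp}]
Apply Lemma \ref{zero} with $K=\{*\}$. For (i), take $L$ from Lemma \ref{necessary}. For
(ii), take $L=K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{millerspaces}]
By Miller's theorem, $Y_*^{\Sigma^kB\Gamma}$ is contractible if it has CW type. This is
excluded by Theorem \ref{modp}(ii).

If $\Gamma$ is finite, then $\tH_*(B\Gamma;\ZZ_p)\ne0$ for every $p$ dividing $|\Gamma|$
\cite{swan}. Suppose that no such $p$ lies in $P(Y)$ and that $Y$ is simply connected. Then
the $|\Gamma|$-th power map of $\Omega Y$ is a homotopy equivalence. So it is bijective on
the groups $\pi_s(Y(T))$, $s\ge1$, for every space $T$. Thus every pointed map
$B\Gamma\to Y(T)$ is trivial on $\pi_1$ and lifts to the universal cover. There it is
nullhomotopic, because $B\Gamma$ has no reduced cohomology with coefficients in the higher
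homotopy groups. By \eqref{adjoint}, $Y_*^{B\Gamma}$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eventual}]
We may suspend $X$ freely, so assume that it is simply connected.

Assume (ii). For large $i$ the group $H_i(X)$ is $P$-torsion and has no element of order
$p\in P$, so it vanishes. We may therefore take $X$ to be a finite-dimensional simplicial
complex. Choose $l\ge1$ and an integer $m$, whose set of prime divisors is $P$, such that
$[m]$ is nullhomotopic on $\Omega^lY_{(p)}$ for all $p\in P$. The map
\[ \Omega^lY\to\Omega^lY[1/P]\times\prod_{p\in P}\Omega^lY_{(p)} \]
is a homotopy equivalence. This is clear if $P$ is empty, and otherwise the groups $\pi_k(Y)$
are finite for $k\ge l$. So all the groups $[T,\Omega^{l+s}Y]$ are $(m,\ZZ[1/P])$-groups.
Each $H_i(X)$ is $(m,\ZZ[1/P])$-finite. By Lemmas \ref{uniform} and \ref{sufficient}, the
space $(\Omega^lY)^X_*=\Omega^l(Y^X_*)$ has CW type.

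Assume (i). After suspending $X$ we may assume that $Y^X$ has CW type. Every prime belongs to
$P(Y)$. By Theorem \ref{modp}, each $H_*(X;\ZZ_p)$ is finite, and $H_i(X)$ is a rational
vector space for large $i$. By Lemmas \ref{necessary} and \ref{zero}, $X$ is $(G,n)$-small
for $G=\prod_p\ZZ_p$ and all $n$. This $G$ is an $(m,\Lambda)$-group only for
$\Lambda=\ZZ[1/m]$. By Proposition \ref{criterion}, each $H_i(X)$ becomes finitely generated
after inverting finitely many primes. So $H_i(X)=0$ for large $i$, and we may take $X$
finite-dimensional.

It also follows that, for some finitely generated $B$, the quotient $H_*(X)/B$ is a torsion
group with finitely many primary components, each of finite rank. So it is the sum of a
finite group and finitely many quasicyclic groups. Let $P$ be the set of primes belonging to
the quasicyclic summands. Then $H_*(X;\ZZ[1/P])$ is finitely generated. It remains to produce
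an exponent at each $p\in P$.

Choose $i$ and $K$ such that $H_i(X)/B_i(K)$, a subgroup of $H_i(X,K)$, contains a copy of
$\ZZ_{p^\infty}$. Choose $L$ by Lemma \ref{necessary}, and let $\rho\colon X/K\to X/L$ be the
quotient map. On our copy of $\ZZ_{p^\infty}$ the map $\rho_*$ has finitely generated kernel.
So the image is again quasicyclic, and it is a direct summand of $H_i(X,L)$. We obtain
homomorphisms
\begin{equation}\label{composite}
\ZZ_{p^\infty}\to H_i(X,K)\xrightarrow{\rho_*}H_i(X,L)\to\ZZ_{p^\infty}
\end{equation}
with nonzero composite.

For finite-dimensional complexes $W$ and $W'$, every homomorphism $\tH_i(W)\to\tH_i(W')$ has a
positive integer multiple that is induced by a stable map. Indeed, the homomorphism is
induced by a chain map, that is, by a map $W\to H\ZZ\wedge W'$. The obstruction to lifting
this map to $W'$ lies in $[W,\overline H\wedge W']$, where $\overline H$ is the cofibre of
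$S^0\to H\ZZ$. That group is bounded, because $\overline H$ is connective with finite
homotopy groups.

Let $M$ be the Moore spectrum with $H_i(M)=\ZZ_{p^\infty}$. We get stable maps
$\alpha\colon M\to X/K$ and $\beta\colon X/L\to M$ such that $\beta\rho\alpha$ induces a
positive multiple of \eqref{composite}, which is still nonzero. Since $\pi_{i+1}(M)=0$,
homology identifies the ring $[M,M]$ with $\operatorname{End}(\ZZ_{p^\infty})$, the $p$-adic
integers. After changing $\alpha$ by a unit, we have $\beta\rho\alpha=p^c$ for some $c$.

All three complexes are finite-dimensional. By Freudenthal's theorem this relation holds for
maps of spaces after enough suspensions. So for large $l$ and the Moore space
$M_l=M(\ZZ_{p^\infty},l)$, the $p^c$-th power map of $Y_*^{M_l}$ factors through an iterated
looping of $F_L\to F_K$. It is therefore nullhomotopic.

Let $\widehat Y$ be the $p$-completion of $Y$. There are weak equivalences of H-spaces
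\[ Y_*^{M_l}\to\widehat Y_*^{M_l}\leftarrow\Omega^{l+1}\widehat Y. \]
The first holds because the fibre of $Y\to\widehat Y$ has uniquely $p$-divisible homotopy
groups. The second is induced by the mod $p$ equivalence $M_l\to S^{l+1}$. Hence $[p^c]$ is
nullhomotopic on a CW model of $\Omega^{l+1}\widehat Y$. In particular $\pi_k(Y)$ is finite
for $k>l$. So $\Omega^{l+1}Y_{(p)}\to\Omega^{l+1}\widehat Y$ is a weak equivalence, and $Y$
has an eventual H-space exponent at $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dominated}]
Sufficiency follows from Milnor's theorem. If $Y^X$ has CW type, then condition (ii) of
Theorem \ref{eventual} holds. Under either hypothesis it implies that the total homology
$H_*(X)$ is finitely generated. A nilpotent complex with this property is finitely dominated,
by Mislin \cite{mislin}.
\end{proof}

\section{Sharpness, and a result on sequences}\label{sharp}

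\begin{example}[Nilpotence is needed in Theorem \ref{main}]
Write $\ZZ[t^{\pm1}]$ for the group ring of the fundamental group of
$S^1\vee\bigvee_{i\ge1}S^2_i$. Form $X$ by attaching a $3$-cell along $(2t-1)[S^2_i]$ for
each $i$. Then $X$ has the homology of a circle. Let $Y$ be the Borel construction for the
action of $\ZZ_2$ on $K(\ZZ_3,2)$ by inversion. Conditions (iii) and (iv) of Theorem
\ref{main} hold.

The pointed homotopy classes that are nontrivial on $\pi_1$ correspond to the elements of the
twisted cohomology group $H^2(X;\ZZ_3)$, where $t$ acts by $-1$. Since $2t-1$ then acts by
zero, this group is $\prod_i\ZZ_3$, which is uncountable. If $Y^X_*$ had CW type, its path
components would be open. Each of them would then be the only component lying over some
class in $[K,Y]_*$, for some $K\in\KKK$. There are only countably many such classes, so $Y^X$
does not have CW type.
\end{example}

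For the rest of the paper fix a prime $p\ge5$, and let $h^*$ be complex K-theory mod $p$. This
is a multiplicative theory whose coefficients form a graded field. Let $U$ be the base point
component of the space representing $h^0$. We use the fact that an inverse sequence of
nullhomotopic fibrations has contractible limit \cite[Proposition 1.2.4]{S}.

\begin{example}[Finitely many homotopy groups are needed]
For $X=\mathbb RP^\infty$ and $Y=S^2$, condition (iii) of Theorem \ref{main} holds by Kahn's
theorem. Condition (i) fails by Corollary \ref{millerspaces}.

For the opposite implication, let $W=K(\ZZ_p,2)$, which is $h$-acyclic \cite{ah}. It is a
union of finite subcomplexes $L_1\subset L_2\subset\cdots$ whose inclusions are zero in reduced
$h$-homology, and hence in reduced $h$-cohomology. By the K\"unneth theorem,
$\widetilde h^*(T\wedge L_{i+1})\to\widetilde h^*(T\wedge L_i)$ is zero for every CW complex
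$T$. So $U_*^{L_{i+1}}\to U_*^{L_i}$ is nullhomotopic, and $U_*^W$ is contractible. If $X$ is
an infinite wedge of copies of $W$, then $U^X_*$ is a product of contractible spaces. Thus (i)
holds for $Y=U$. Condition (iv) fails for $k=2$, since $\pi_2(U)=\ZZ_p$.
\end{example}

By \cite[Theorem 1.2.6]{S}, if a sequence of fibrations between spaces of CW type has a limit
of CW type, then a subsequence of the looped sequence is the product of a sequence of
nullhomotopic maps and a sequence of homotopy equivalences. The converse is false.

\begin{thm}\label{tower}
There is a sequence of fibrations $\dots\to Z_1\to Z_0$ between connected spaces of CW type
such that every $\Omega Z_{i+1}\to\Omega Z_i$ is nullhomotopic, while the limit $Z_\infty$ is
weakly contractible but not contractible.
\end{thm}

A sequence of nullhomotopic fibrations between spaces of the same homotopy types has
contractible limit. So CW type of a limit depends on more than the homotopy classes of the
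looped bonds. In particular it cannot be read off from the induced morphisms of homotopy
groups, which answers the question in \cite[\S1.5]{S}. The proof detects a map from an inverse
limit of finite complexes by K-theory, a device familiar from shape theory \cite{taylor}.

\begin{proof}
Let $\psi\colon U\to U$ represent the operation $x\mapsto x^p$. Products vanish in the reduced
cohomology of the suspension $\Sigma\Omega U$, so $\Omega\psi$ is nullhomotopic. Convert
$\cdots\xrightarrow{\psi}U\xrightarrow{\psi}U$ into a sequence of fibrations $\{Z_i\}$ with
$Z_0=U$. All bonds are zero on homotopy groups, so $Z_\infty$ is weakly contractible.

We construct connected finite complexes $A_i$, complex line bundles $\xi_i$ over them, and
maps $a_i\colon A_{i+1}\to A_i$. They will satisfy $a_i^*\xi_i\cong\xi_{i+1}^{\otimes p}$,
and each $a_i$ will be injective on $h^*$. Start with the Hopf bundle over $A_0=S^2$. Given
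$A_i$, let $A'$ be a CW model of the homotopy pullback
\[ A_i\xrightarrow{\xi_i}\CP\xleftarrow{\ p\ }\CP, \]
and let $\eta$ be the line bundle given by the second projection. The fibre of $A'\to A_i$ is
$B\ZZ_p$. The classes $([\eta]-1)^j$, $0\le j<p$, restrict to a basis of $h^*(B\ZZ_p)$. By the
Leray--Hirsch theorem $h^*(A_i)\to h^*(A')$ is injective. Dually, $h_*(A')\to h_*(A_i)$ is
onto. Since $h_*(A_i)$ is finitely generated over the coefficients, some connected finite
subcomplex $A_{i+1}$ of $A'$ already maps onto it in $h_*$. Let $\xi_{i+1}$ be the restriction
of $\eta$.

Put $x_i=[\xi_i]-1\in\widetilde h^0(A_i)$. Then
\[ a_i^*x_i=(1+x_{i+1})^p-1=x_{i+1}^p. \]
So on the compact space $T=\lim A_i$, the classes $x_i$ give maps $T\to Z_i$ that are
compatible up to homotopy. By homotopy lifting we make them strictly compatible, without
changing the map to $Z_0$. This gives a map $T\to Z_\infty$.

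If $Z_\infty$ were contractible, then $T\to A_0\xrightarrow{x_0}U$ would be nullhomotopic.
Homotopy classes of maps into a CW complex are continuous on inverse limits of compact
Hausdorff spaces, so $x_0$ would vanish on some $A_i$. But $x_0\ne0$, and every $a_i^*$ is
injective.
\end{proof}

\end{document}
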